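\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\Lin}{\mathcal L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Cs}{$\mathrm C^*$}

\title{A short proof of the quasidiagonality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tikuisis, White and Winter that a faithful trace on a separable nuclear \Cs-algebra satisfying the UCT is quasidiagonal. The proof uses no stable uniqueness theorem, no absorption theorem and no comparison theory. Their place is taken by an elementary fact: finitely many matrices can be compressed almost to their normalised traces on a subspace of any prescribed small relative dimension.
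\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Halmos called a set of operators quasidiagonal when it asymptotically commutes with a net of finite rank projections increasing to the identity \cite{Hal}. For \Cs-algebras, Voiculescu recast this as the existence of completely positive contractive (c.p.c.) maps into matrices which nearly preserve products and norms \cite{Voi}. Asking such maps to recover a given trace, in place of the norm, leads to N.~Brown's quasidiagonal traces \cite{Bro}. On a nuclear \Cs-algebra, every trace has matrix models which are nearly multiplicative in the $2$-norm. The difficulty is to pass to the operator norm.

Tikuisis, White and Winter overcame this for faithful traces, in the presence of the universal coefficient theorem (UCT) of Rosenberg and Schochet \cite{RS}. Our purpose is to give a simpler proof of their result.

\begin{ithm}[{\cite[Theorem A]{TWW}}]\label{main}
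If a separable nuclear \Cs-algebra satisfies the UCT, then each of its faithful traces is quasidiagonal.
\end{ithm}

The theorem removed the last extra hypothesis from the classification of simple, separable, unital UCT algebras of finite nuclear dimension; see \cite[Section 6]{TWW}. It also has the following direct consequences, the second of which was Rosenberg's conjecture.

\begin{icor}[{\cite[Corollaries B and C]{TWW}}]\label{corB}
A separable nuclear \Cs-algebra which satisfies the UCT and has a faithful trace is quasidiagonal. So is $\mathrm C^*_{\mathrm r}(G)$, for any discrete amenable group $G$.
\end{icor}

\bigskip

The original proof maps two cones over the algebra into the ultrapower $\Q_\omega$ of the universal UHF algebra. It joins them by a patching argument along the interval, driven by a controlled form of the Dadarlat--Eilers stable uniqueness theorem \cite{DE}. Gabe extended the result to faithful amenable traces on exact UCT algebras \cite{Gabe}; we do not treat that extension here.

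The simplest earlier proof we know of is Schafhauser's \cite{Sch}, which also covers Gabe's theorem; see \cite{Sch26} for a recent account of the method. He views the problem as that of lifting a $^*$-homomorphism from $\Q_\omega/J$ to $\Q_\omega$, where $J$ is the kernel ideal of the trace. The UCT and divisibility of $K$-theory show that the associated extension splits once a trivial extension has been added to it. We adopt both of these ideas.

Most of the work in \cite{Sch} goes into removing the added summand. The ideal $J$ is shown to have real rank zero and stable rank one, its $K$-theory and its semigroup of projections are computed, and the resulting properties are transferred to a separable subalgebra. Structure theorems then give stability and the corona factorisation property for this subalgebra. Finally, the Elliott--Kucerovsky absorption theorem \cite{EK}, in the non-unital form of \cite{GabeAbs}, shows that the summand was not needed.

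The proof below needs none of the steps in the last paragraph. We keep the added summand, and write down a copy of it inside $\Q_\omega$. Beyond basic theory, we quote only the Choi--Effros lifting theorem, the $2$-norm models mentioned above, and Kasparov's identification of $KK^1$ with $\mathrm{Ext}$. All three are also used when Theorem \ref{main} is derived as in \cite{Sch}.

\bigskip

Here is an outline, for a unital algebra $A$ with faithful trace $\tau_A$. The $2$-norm models give a separable algebra $E\subset\Q_\omega$ and a trace preserving surjection $\pi:E\to A$ with kernel $I=E\cap J$. In Section \ref{s:ext} we choose $E$ so that the UCT provides representations $\rho$ and $\sigma$ of $A$, on the Hilbert modules $H_I=\ell^2(I)$ and $I\oplus H_I$, for which
\[
 d(x):=\sigma(\pi(x))-\big(x\oplus\rho(\pi(x))\big),\quad x\in E,
\]
is always compact. Thus $d$ is a correction which makes $x\oplus\rho(\pi(x))$ depend only on $\pi(x)$. We have to move it into $J$.

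All of $I$ lies under a projection $p$ of trace zero. By choosing vectors one at a time, we find in Section \ref{s:comp} elements $w_i\in\Q_\omega$ with
\[
 w_i^*xw_j=\delta_{ij}\,\tau_A(\pi(x))\,p,\quad x\in E.
\]
These place infinitely many copies of the bimodule $L^2(A,\tau_A)\otimes I$ inside $J$. As $A$ is nuclear and $\tau_A$ is faithful, this bimodule weakly contains $\rho$, and in an ultrapower weak containment becomes containment. In Section \ref{s:emb} we make this explicit, and obtain a $^*$-homomorphism $\kappa:\K(I\oplus H_I)\to J$ compatible with $E$. In Section \ref{s:proof} we check that
\[
 \pi(x)\mapsto x+\kappa(d(x))
\]
is a $^*$-homomorphism $A\to\Q_\omega$ inducing $\tau_A$.

\section{Ultrapowers, amenable traces, and the UCT}\label{s:prelim}

\noindent
This section fixes notation and states the standard facts we use. A \emph{trace} is a tracial state, $\tr_k$ is the trace on $M_k$, and $\|y\|_2:=\tr_k(y^*y)^{1/2}$. We abbreviate unital completely positive to u.c.p. Inner products are linear in the second variable.

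\begin{defn}[{\cite[Definition 3.3.1]{Bro}}]\label{def:qd}
A trace $\tau_A$ on a unital \Cs-algebra $A$ is \emph{quasidiagonal} if there is a net of u.c.p.\ maps $\psi_n:A\to M_{k_n}$ with
\[
 \|\psi_n(ab)-\psi_n(a)\psi_n(b)\|\to0\quad\text{and}\quad \tr_{k_n}(\psi_n(a))\to\tau_A(a),\quad a,b\in A.
\]
A trace on a non-unital algebra is quasidiagonal if its extension to a trace on the unitisation is.
\end{defn}

Write the universal UHF algebra $\Q$ as the closed union of a fixed increasing sequence of unital full matrix algebras, which we call its \emph{matrix subalgebras}. It has a unique trace $\tau_\Q$, and it is isomorphic to $\Q\otimes\Q$ and to each of its nonzero corners. For a fixed free ultrafilter $\omega$ on $\mathbb N$, let $\Q_\omega$ be the norm ultrapower, with the trace $\tau_\omega((x_n)_n):=\lim_\omega\tau_\Q(x_n)$. This trace vanishes on the closed ideal
\[
 J:=\{x\in\Q_\omega\mid\tau_\omega(x^*x)=0\}.
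\]
The next two lemmas are well known.

\begin{lemma}\label{lem:qd}
Let $\tau_A$ be a trace on a separable, unital and nuclear \Cs-algebra $A$. If there is a $^*$-homomorphism $\Psi:A\to\Q_\omega$ with $\tau_\omega\circ\Psi=c\,\tau_A$ for some $c>0$, then $\tau_A$ is quasidiagonal.
\end{lemma}

\begin{proof}
Represent $\Psi(1)$ by nonzero projections $e_n$. Identifying each $e_n\Q e_n$ with $\Q$, we may assume that $\Psi$ is unital and $c=1$. By the Choi--Effros theorem \cite{CE}, $\Psi$ lifts to a sequence of u.c.p.\ maps $A\to\Q$. Compose these with the trace preserving expectations onto large enough matrix subalgebras. The resulting maps satisfy Definition \ref{def:qd} along $\omega$.
\end{proof}

\begin{lemma}\label{lem:sat}
Let $P_1,P_2,\dots$ be $^*$-polynomials with coefficients in $\Q_\omega$ in noncommuting variables $z=(z_1,z_2,\dots)$, where each $z_i$ ranges over a fixed closed ball about $0$ in $\Q_\omega$. If for every $k$ there is $z^{(k)}$ with $\max_{j\le k}\|P_j(z^{(k)})\|<1/k$, then the $P_j$ have a common zero.
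\end{lemma}

\begin{proof}
Choose representing sequences for the coefficients and for the $z_i^{(k)}$, respecting the norm bounds. The set $\Omega_k$ of those $n\geq k$ for which the $k$th inequality holds in the $n$th coordinate belongs to $\omega$. Let $z$ agree in coordinate $n$ with $z^{(k)}$, where $k$ is largest with $n\in\Omega_k$, and let it be $0$ there if no such $k$ exists. This is a common zero.
\end{proof}

Traces on nuclear \Cs-algebras are amenable, which means the following.

\begin{thm}[{\cite[Theorem 6.2.7 and Proposition 6.3.4]{BO}}]\label{thm:amen}
For any trace $\tau_A$ on a separable, unital and nuclear \Cs-algebra $A$, there is a sequence of u.c.p.\ maps $\phi_n:A\to M_{k_n}$ with
\[
 \|\phi_n(ab)-\phi_n(a)\phi_n(b)\|_2\to0\quad\text{and}\quad \tr_{k_n}(\phi_n(a))\to\tau_A(a),\quad a,b\in A.
\]
\end{thm}

For a \Cs-algebra $I$, let $H_I$ be the Hilbert $I$-module of sequences $\xi=(\xi_n)$ in $I$ for which $\sum_n\xi_n^*\xi_n$ converges, with $\langle\xi,\eta\rangle=\sum_n\xi_n^*\eta_n$. We write $\Lin(X)$ and $\K(X)$ for the adjointable and the compact operators on a Hilbert module $X$. An algebra containing $I$ as an ideal acts on the Hilbert module $I$ by left multiplication.

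Let $A$ and $I$ be separable, with $A$ nuclear. The group $\mathrm{Ext}(A,I)$ consists of the $^*$-homomorphisms $A\to\Lin(H_I)/\K(H_I)$, modulo unitary equivalence and addition of those which lift to $^*$-homomorphisms $A\to\Lin(H_I)$. An extension
\begin{equation}\label{eq:ext}
 0\longrightarrow I\longrightarrow E\stackrel{\pi}{\longrightarrow}A\longrightarrow0
\end{equation}
has a class in this group, given by $\pi(x)\mapsto(x\oplus0\oplus0\oplus\cdots)+\K(H_I)$. Kasparov proved that $\mathrm{Ext}(A,I)\cong KK^1(A,I)\cong KK(A,C_0(\mathbb R,I))$; see \cite[\S7]{Kas} or \cite[Sections 17.6 and 18.5]{Bla}. So if $A$ satisfies the UCT, there is an exact sequence
\begin{equation}\label{eq:uct}
 0\to\mathrm{Ext}^1_{\mathbb Z}(K_*(A),K_*(I))\to\mathrm{Ext}(A,I)\to\mathrm{Hom}(K_*(A),K_{*+1}(I)),
\end{equation}
whose last arrow takes an extension to the boundary maps of its six-term sequence (\cite{RS}, \cite[Section 23.1]{Bla}). We use it in the following form.

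\begin{prop}\label{prop:uct}
Let \eqref{eq:ext} be an extension of separable \Cs-algebras, where $A$ is nuclear and satisfies the UCT. Suppose that $\pi_*:K_*(E)\to K_*(A)$ is onto and that $K_*(I)$ is divisible. Then there are $^*$-homomorphisms $\rho:A\to\Lin(H_I)$ and $\sigma:A\to\Lin(I\oplus H_I)$ such that
\begin{equation}\label{eq:d}
 d(x):=\sigma(\pi(x))-\big(x\oplus\rho(\pi(x))\big)\in\K(I\oplus H_I),\quad x\in E.
\end{equation}
If $E$ is unital and $A$ has a character, then $\rho$ and $\sigma$ can be chosen unital.
\end{prop}

\begin{proof}
The boundary maps vanish because $\pi_*$ is onto. The first group in \eqref{eq:uct} vanishes because divisible groups are injective. So the class of the extension is zero. This means that there are representations $\rho_0$ of $A$ on $H_I$ and $\sigma$ on $H_I\oplus H_I$ such that $\sigma(\pi(x))$ agrees with $(x\oplus0\oplus\cdots)\oplus\rho_0(\pi(x))$ modulo compacts. Separate the first coordinate from all the others to write $H_I\oplus H_I\cong I\oplus H_I$, and put $\rho:=0\oplus\rho_0$.

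Given a character $\chi$, add $\chi(\cdot)(1-\rho(1))$ to $\rho$ and $\chi(\cdot)(1-\sigma(1))$ to $\sigma$. This makes both unital, and changes $d(x)$ by the compact operator $-\chi(\pi(x))d(1)$.
\end{proof}

\section{A stably split extension}\label{s:ext}

\noindent
Here we find an extension inside $\Q_\omega$ to which Proposition \ref{prop:uct} applies. We adjoin lifts of countably many projections and unitaries, and then tensor the ideal by $\Q$.

\begin{lemma}\label{lem:ext}
Let $\tau_A$ be a faithful trace on a separable, unital and nuclear \Cs-algebra $A$. There are a separable \Cs-algebra $E\subset\Q_\omega$ containing $1_{\Q_\omega}$ and a surjective $^*$-homomorphism $\pi:E\to A$ such that:
\begin{enumerate}[(i)]
\item $\tau_A\circ\pi=\tau_\omega|_E$, and hence $\ker\pi=E\cap J$;
\item $\pi_*:K_*(E)\to K_*(A)$ is onto;
\item $K_*(\ker\pi)$ is divisible.
\end{enumerate}
\end{lemma}

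\begin{proof}
Take the maps $\phi_n$ of Theorem \ref{thm:amen} and embed each $M_{k_n}$ unitally in $\Q$. The induced map $\phi:A\to\Q_\omega$ has $\tau_\omega\circ\phi=\tau_A$. Modulo $J$ it is a $^*$-homomorphism, which is injective as $\tau_A$ is faithful. So $D:=\phi(A)+J$ is a \Cs-algebra, and $\phi(a)+b\mapsto a$ (for $b\in J$) is a trace preserving $^*$-homomorphism of $D$ onto $A$.

Projections and unitaries in $M_r(A)$ lift to projections and unitaries in $M_r(D)$. Indeed, let $y_n\in M_{rk_n}$ be the image of such an element under $\id_{M_r}\otimes\phi_n$. For a projection, $y_n$ is a positive contraction, and its spectral projection $e_n$ for $[\frac12,1]$ satisfies $\|e_n-y_n\|_2\le2\|y_n-y_n^2\|_2\to0$. For a unitary, write $y_n=u_n|y_n|$ with $u_n$ unitary; then $\|u_n-y_n\|_2\le\|1-y_n^*y_n\|_2\to0$.

As $K_*(A)$ is countable, $\phi(A)$ and the entries of countably many such lifts generate a separable algebra $E_0\subset D$ for which the restricted map $\pi_0:E_0\to A$ satisfies (i) and (ii). Put $I_0:=\ker\pi_0$ and
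\[
 E:=E_0\otimes1+I_0\otimes\Q\subset\Q_\omega\otimes\Q,\qquad\pi:=(\pi_0\otimes\id_\Q)|_E:E\to A\otimes1=A.
\]
Regard $E$ as a subalgebra of $\Q_\omega$ by means of the unital trace preserving embedding $\Q_\omega\otimes\Q\to(\Q\otimes\Q)_\omega\cong\Q_\omega$, $(x_n)_n\otimes y\mapsto(x_n\otimes y)_n$. Then (i) and (ii) still hold, and $K_*(\ker\pi)=K_*(I_0\otimes\Q)\cong K_*(I_0)\otimes\mathbb Q$ is divisible.
\end{proof}

\section{A compression lemma}\label{s:comp}

\noindent
In this section we compress a separable subalgebra of $\Q_\omega$ to its trace. The first lemma is a matrix relative of Popa's local quantisation (cf.\ \cite{Popa}), with control on the rank. The successive choice of vectors is the device used by Knill, Laflamme and Viola to construct quantum codes \cite{KLV}; we combine it with an average over phases.

\begin{lemma}\label{lem:matrix}
Let $x_1,\dots,x_m\in M_k$ be self-adjoint contractions, and let $r\geq0$ be an integer with $\gamma:=(m+1)r/k\le\frac12$. There is a projection $e\in M_k$ of rank $r$ with
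\[
 \|ex_se-\tr_k(x_s)e\|\le3\sqrt\gamma,\quad s=1,\dots,m.
\]
\end{lemma}

\begin{proof}
We choose unit vectors $\zeta_1,\dots,\zeta_r$ in turn, so that $\zeta_n$ is orthogonal to $\zeta_l$ and $x_s\zeta_l$ for all $l<n$ and all $s$, and so that $|\langle\zeta_n,x_s\zeta_n\rangle-\tr_k(x_s)|\le3\sqrt\gamma$ for all $s$. The projection $e$ onto their span then works, since each $ex_se$ is diagonal in this basis.

At the $n$th step, the orthogonality conditions define a subspace of dimension $d\ge(1-\gamma)k$. Let $f_1,\dots,f_d$ be an orthonormal basis for it, and put $\mu_s:=\frac1d\sum_i\langle f_i,x_sf_i\rangle$. Since $\tr_k(x_s)=\frac dk\mu_s+(1-\frac dk)\nu_s$ for some $\nu_s\in[-1,1]$, we have $|\mu_s-\tr_k(x_s)|\le2\gamma$. For $z\in\mathbb T^d$, the unit vector $\zeta:=d^{-1/2}\sum_iz_if_i$ satisfies
\[
 \langle\zeta,x_s\zeta\rangle-\mu_s=\frac1d\sum_{i\ne j}\bar z_iz_j\langle f_i,x_sf_j\rangle.
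\]
The functions $\bar z_iz_j$, $i\neq j$, are orthonormal in $L^2(\mathbb T^d)$, so
\[
 \int_{\mathbb T^d}\sum_s|\langle\zeta,x_s\zeta\rangle-\mu_s|^2\,dz\le\frac1{d^2}\sum_{s,j}\|x_sf_j\|^2\le\frac md\le2\gamma.
\]
Hence some $z$ gives $|\langle\zeta,x_s\zeta\rangle-\tr_k(x_s)|\le\sqrt{2\gamma}+2\gamma\le3\sqrt\gamma$ for all $s$. Take $\zeta_n:=\zeta$.
\end{proof}

\begin{lemma}\label{lem:w}
Let $E\subset\Q_\omega$ be a separable \Cs-algebra. There are a projection $p\in J$ acting as a unit on $E\cap J$, and contractions $w_1,w_2,\ldots\in\Q_\omega$, such that
\begin{equation}\label{eq:w}
 w_i^*xw_j=\delta_{ij}\,\tau_\omega(x)\,p,\quad x\in E,\ i,j\in\mathbb N.
\end{equation}
\end{lemma}

\begin{proof}
Represent a strictly positive element $h$ of $E\cap J$ by positive elements $h_n$ of matrix subalgebras of $\Q$. Put $t_n:=\tau_\Q(h_n)^{1/2}+\frac1n$, and let $p_n$ be the spectral projection of $h_n$ for $(t_n,\infty)$. Both $\|h_n-p_nh_n\|$ and $\tau_\Q(p_n)$ are at most $t_n$, and $\lim_\omega t_n=0$. So $p:=(p_n)_n$ lies in $J$ and satisfies $ph=h$. It therefore acts as a unit on $E\cap J$.

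By Lemma \ref{lem:sat} and separability, it suffices to arrange \eqref{eq:w} for $i,j\le N$ and finitely many self-adjoint contractions $x_1,\dots,x_m\in E$. Represent these by self-adjoint contractions $x_{s,n}$ which lie, together with $p_n$, in a matrix subalgebra $M_{k_n}$. The numbers $\gamma_n:=(m+1)N\tau_\Q(p_n)$ tend to $0$ along $\omega$. Whenever $\gamma_n\le\frac12$, apply Lemma \ref{lem:matrix} to $x_{1,n},\dots,x_{m,n}$ to get a projection $e_n$ of rank $N\cdot\mathrm{rank}(p_n)$. Choose $w_{1,n},\dots,w_{N,n}\in e_nM_{k_n}$ with $w_{i,n}^*w_{j,n}=\delta_{ij}p_n$. Then
\[
 \|w_{i,n}^*x_{s,n}w_{j,n}-\delta_{ij}\tau_\Q(x_{s,n})p_n\|\le3\sqrt{\gamma_n}.
\]
Set $w_{i,n}:=0$ for the remaining $n$, and take $w_i:=(w_{i,n})_n$.
\end{proof}

\section{An embedding theorem for Hilbert modules}\label{s:emb}

\noindent
We now pass from the trace to an arbitrary unital representation of $A$ on $H_I$. The link is a standard reformulation of the completely positive approximation property (cf.\ \cite[Section 3.8]{BO}).

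\begin{lemma}\label{lem:nuc}
Let $\tau_A$ be a faithful trace on a unital nuclear \Cs-algebra $A$. Then $\id_A$ is a point-norm limit of maps of the form
\begin{equation}\label{eq:theta}
 \theta(a)=\sum_{l=1}^N\sum_{s,t=1}^k\tau_A(a_{ls}^*\,a\,a_{lt})\,c_{ls}^*c_{lt},\quad\text{with }a_{ls},c_{ls}\in A.
\end{equation}
\end{lemma}

\begin{proof}
By nuclearity it is enough to approximate $\beta\circ\alpha$, where $\alpha=[\alpha_{st}]:A\to M_k$ and $\beta:M_k\to A$ are completely positive. The matrix $[\beta(e_{st})]\in M_k(A)$ is positive, so $\beta(e_{st})=\sum_mb_{ms}^*b_{mt}$ for some $b\in M_k(A)$.

Let $\tau$ be the faithful tracial functional $[y_{st}]\mapsto\sum_s\tau_A(y_{ss})$ on $M_k(A)$. The functionals $y\mapsto\tau(g^*yg)=\tau(ygg^*)$, for $g\in M_k(A)$, form a convex cone. If all of them are nonnegative on a self-adjoint $y$, then $-\tau(y_-^2)=\tau(yy_-)\ge0$, whence $y\ge0$. By the Hahn--Banach theorem, this cone is weak$^*$-dense in the positive functionals.

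Approximate the positive functional $[y_{st}]\mapsto\sum_{s,t}\alpha_{st}(y_{st})$ in this way, and evaluate at $a\otimes e_{st}$. We obtain $g$ such that $\sum_n\tau_A(g_{sn}^*\,a\,g_{tn})$ is as close as we wish to $\alpha_{st}(a)$, for all $s,t$ and all $a$ in a given finite set. Substituting in $\beta(\alpha(a))=\sum_{s,t}\alpha_{st}(a)\beta(e_{st})$ gives \eqref{eq:theta}, with $l=(m,n)$, $a_{ls}=g_{sn}$ and $c_{ls}=b_{ms}$.
\end{proof}

The next result is in the spirit of Kirchberg's approximate innerness of nuclear maps (see \cite[Section 6.3]{Ror}) and of Matui and Sato's excision in small central sequences \cite{MS}.

\begin{thm}\label{thm:emb}
Let $\tau_A$ be a faithful trace on a unital nuclear \Cs-algebra $A$. Let $E\subset\Q_\omega$ be a separable \Cs-algebra containing $1_{\Q_\omega}$, and let $\pi:E\to A$ be a surjective $^*$-homomorphism with $\tau_A\circ\pi=\tau_\omega|_E$ and kernel $I=E\cap J$. For every unital $^*$-homomorphism $\rho:A\to\Lin(H_I)$ there is a map $T:H_I\to J$ with
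\begin{equation}\label{eq:T}
 T(\xi)^*\,x\,T(\eta)=\langle\xi,\rho(\pi(x))\eta\rangle,\quad x\in E,\ \xi,\eta\in H_I.
\end{equation}
\end{thm}

\begin{proof}
Index the elements from Lemma \ref{lem:w} by pairs $(l,n)\in\mathbb N^2$, and define $S_l:H_I\to\Q_\omega$ by $S_l(\xi):=\sum_nw_{l,n}\xi_n$. Since $p\xi_n=\xi_n$, the series converges by \eqref{eq:w} with $x=1$, and
\[
 S_l(\xi)^*\,x\,S_m(\eta)=\delta_{lm}\,\tau_A(\pi(x))\,\langle\xi,\eta\rangle,\quad x\in E.
\]
Given $\theta$ as in \eqref{eq:theta}, lift each $a_{ls}$ to $y_{ls}\in E$ and put
\[
 T_\theta(\xi):=\sum_{l,s}y_{ls}\,S_l(\rho(c_{ls})\xi).
\]
Then, for $x\in E$,
\begin{align*}
 T_\theta(\xi)^*\,x\,T_\theta(\eta)&=\sum_{l,s,t}\tau_A(a_{ls}^*\pi(x)a_{lt})\,\langle\rho(c_{ls})\xi,\rho(c_{lt})\eta\rangle\\
 &=\langle\xi,\rho(\theta(\pi(x)))\eta\rangle.
\end{align*}
Let $\theta\to\id_A$, using Lemma \ref{lem:nuc}. The last expression converges to the right side of \eqref{eq:T}, and taking $x=1$ shows that eventually $\|T_\theta(\xi)\|\le2\|\xi\|$ for all $\xi$.

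Fix a dense sequence $(\xi^{(i)})$ in $H_I$. Lemma \ref{lem:sat} now gives $v_i\in\Q_\omega$ with $v_i^*xv_j=\langle\xi^{(i)},\rho(\pi(x))\xi^{(j)}\rangle$ for all $i,j$ and all $x$ in a countable dense subset of $E$, hence for all $x\in E$. As $\rho$ is unital, $\|v_i-v_j\|=\|\xi^{(i)}-\xi^{(j)}\|$. So $\xi^{(i)}\mapsto v_i$ extends continuously to a map $T$ satisfying \eqref{eq:T}. It takes values in $J$ because $T(\xi)^*T(\xi)=\langle\xi,\xi\rangle\in J$.
\end{proof}

Such a map induces a representation of the compact operators, by a construction familiar from \cite{Pim}.

\begin{cor}\label{cor:kappa}
In the setting of Theorem \ref{thm:emb}, put $X:=I\oplus H_I$ and define $\lambda:E\to\Lin(X)$ by $\lambda(x):=x\oplus\rho(\pi(x))$. There is a $^*$-homomorphism $\kappa:\K(X)\to J$ such that:
\begin{enumerate}[(i)]
\item $\kappa(\lambda(x)y)=x\kappa(y)$ and $\kappa(y\lambda(x))=\kappa(y)x$, for $x\in E$ and $y\in\K(X)$;
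\item $\lambda(b)\in\K(X)$ and $\kappa(\lambda(b))=b$, for $b\in I$.
\end{enumerate}
\end{cor}

\begin{proof}
Taking $x=b^*b$ in \eqref{eq:T} shows that $bT(\xi)=0$ for $b\in I$. So the map $V:X\to J$, $V(b\oplus\xi):=b+T(\xi)$, satisfies
\begin{equation}\label{eq:V}
 V(\xi)^*\,x\,V(\eta)=\langle\xi,\lambda(x)\eta\rangle,\quad x\in E,\ \xi,\eta\in X.
\end{equation}
It follows that $V$ is linear, that $V(\xi b)=V(\xi)b$ for $b\in I$, and that $V(\lambda(x)\xi)=xV(\xi)$ for $x\in E$. Indeed, in each case \eqref{eq:V} gives $z^*z=0$, where $z$ is the difference of the two sides.

Write $\xi\eta^*$ for the operator $\xi\langle\eta,\cdot\,\rangle$ on $X$, and set
\[
 \kappa\Big(\sum_{i=1}^n\xi_i\eta_i^*\Big):=\sum_{i=1}^nV(\xi_i)V(\eta_i)^*.
\]
Apply the identity $\|RS^*\|=\|(R^*R)^{1/2}(S^*S)^{1/2}\|$ to the rows $R=(\xi_i)$, $S=(\eta_i)$ and to their images under $V$. It shows that both sums have the same norm as $[\langle\xi_i,\xi_j\rangle]^{1/2}[\langle\eta_i,\eta_j\rangle]^{1/2}\in M_n(I)$. Hence $\kappa$ is well defined and extends to a $^*$-preserving linear isometry on $\K(X)$. It is multiplicative because $V(\xi)V(\eta)^*V(\xi')=V(\xi\langle\eta,\xi'\rangle)$.

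Property (i) follows from $V(\lambda(x)\xi)=xV(\xi)$ and taking adjoints. For $b,c\in I$ we have $\lambda(bc^*)=(b\oplus0)(c\oplus0)^*$, which $\kappa$ sends to $bc^*$. Such products are dense in $I$, so (ii) holds.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\noindent
Let $A$ be separable and nuclear, satisfy the UCT, and have a faithful trace $\tau_A$. Suppose first that $A$ is unital and has a character.

Take $\pi:E\to A$ from Lemma \ref{lem:ext} and put $I:=\ker\pi$. Proposition \ref{prop:uct} gives unital representations $\rho$ and $\sigma$. Applying Corollary \ref{cor:kappa} to $\rho$ gives $\lambda$ and $\kappa$. By \eqref{eq:d}, the map $d=\sigma\circ\pi-\lambda$ takes compact values, so we can define a $^*$-preserving linear map
\[
 \Phi:E\to\Q_\omega,\qquad\Phi(x):=x+\kappa(d(x)).
\]
Both $\lambda$ and $\lambda+d$ are multiplicative, and therefore
\[
 d(xy)=\lambda(x)d(y)+d(x)\lambda(y)+d(x)d(y),\quad x,y\in E.
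\]
Corollary \ref{cor:kappa} (i) now gives
\[
 \Phi(xy)=xy+x\kappa(d(y))+\kappa(d(x))y+\kappa(d(x))\kappa(d(y))=\Phi(x)\Phi(y).
\]
For $b\in I$ we have $d(b)=-\lambda(b)$, so $\Phi(b)=0$ by Corollary \ref{cor:kappa} (ii). Thus $\Phi=\Psi\circ\pi$ for a $^*$-homomorphism $\Psi:A\to\Q_\omega$. Since $\kappa$ takes values in $J$,
\[
 \tau_\omega(\Psi(\pi(x)))=\tau_\omega(x)=\tau_A(\pi(x)),\quad x\in E.
\]
By Lemma \ref{lem:qd}, $\tau_A$ is quasidiagonal.

In general, let $A^+$ be $A$ with a new unit adjoined. It is separable, unital and nuclear, and has a character. It satisfies the UCT, being a split extension of $\mathbb C$ by $A$. If $A$ is non-unital, the extension of $\tau_A$ to a trace on $A^+$ is faithful, since its kernel ideal meets the essential ideal $A$ trivially. The case just treated then applies. If $A$ is unital, then $A^+\cong A\oplus\mathbb C$ carries the faithful trace $(a,z)\mapsto\frac12(\tau_A(a)+z)$. The resulting map $\Psi$ restricts to a $^*$-homomorphism $A\to\Q_\omega$ inducing $\frac12\tau_A$, and Lemma \ref{lem:qd} completes the proof.\qed

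\begin{remark}
The UCT is used once, in Proposition \ref{prop:uct}, to show that a single class in $\mathrm{Ext}(A,I)$ vanishes. Apart from identifying $E/(E\cap J)$ with $A$, faithfulness of the trace is needed only for the Hahn--Banach argument in Lemma \ref{lem:nuc}.
\end{remark}

\section{Consequences: Algebras and groups}

\noindent
For completeness we recall, following \cite{TWW}, how Corollary \ref{corB} is deduced.

\begin{proof}[Proof of Corollary \ref{corB}]
By unitising if necessary, assume that $A$ is unital. Theorem \ref{main} and separability give a sequence $(\psi_n)$ as in Definition \ref{def:qd} for the faithful trace. The induced $^*$-homomorphism $A\to\Q_\omega$ preserves this trace, so it is injective, and $\lim_\omega\|\psi_n(a)\|=\|a\|$ for all $a\in A$. Thus $A$ is quasidiagonal by \cite[Theorem 1]{Voi}.

For a countable amenable group $G$, the algebra $\mathrm C^*_{\mathrm r}(G)$ is nuclear, its canonical trace is faithful, and it satisfies the UCT by Tu's theorem \cite{Tu}. For an arbitrary discrete amenable group, each finite subset of $\mathrm C^*_{\mathrm r}(G)$ lies in the algebra of a countable subgroup. The matrix approximations of that subalgebra extend to $\mathrm C^*_{\mathrm r}(G)$ by Arveson's theorem.
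\end{proof}

\end{document}
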